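\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\pmod}[1]{\,(\textup{mod}\,#1)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The binary quadratic Titchmarsh divisor problem]{The binary quadratic
Titchmarsh divisor problem without Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Li's asymptotic formula for
$\sum_{p^2+q^2\leq N}\tau(p^2+q^2+1)$, with $p,q$ prime, and correct a factor
$2$ in its leading constant. The divisors close to $\sqrt N$ were previously
treated by Poisson summation and Weil's bound. We remove one prime factor from
each of them and apply an upper bound sieve.
\end{abstract}
\maketitle

\section{Introduction}

Write $\tau(n)$ for the number of divisors of $n$. In 1930 Titchmarsh
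\cite{Titchmarsh} deduced from the Generalized Riemann Hypothesis that
\[
\sum_{p\leq N}\tau(p-1)\sim\frac{\zeta(2)\zeta(3)}{\zeta(6)}N.
\]
The hypothesis was removed by Linnik \cite{Linnik}. In the short proof of
Halberstam \cite{Halberstam}, the Bombieri--Vinogradov theorem handles the
divisors up to $\sqrt N(\log N)^{-A}$, and the Brun--Titchmarsh inequality
handles the remaining ones up to $\sqrt N$.

Li \cite{Li} solved the corresponding problem for $p^2+q^2+1$. Here the
remaining divisors are almost as large as $p$ and $q$, so the Brun--Titchmarsh
inequality saves too little. Li sieves both variables, applies Poisson
summation, and estimates the resulting exponential sums through Gauss,
Kloosterman and Sali\'e sums to prime power moduli. We show that this analysis
can be omitted: the distribution estimate that gives the main term also
controls the remaining divisors.

\begin{theorem}\label{main}
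Let
\[
\mathfrak S=\prod_{p>2}\left(1-\frac{1+3p\left(\frac{-1}{p}\right)}{(p-1)^2p}\right).
\]
Then, for large $N$,
\begin{equation}\label{mainformula}
\sum_{p^2+q^2\leq N}\tau(p^2+q^2+1)
=\frac{\pi}{2}\,\mathfrak S\,\frac{N}{\log N}
\left(1+O\left(\frac{(\log\log N)^2}{\log N}\right)\right),
\end{equation}
the sum being over ordered pairs of primes. For the sum over unordered pairs
the same formula holds with $\pi/4$ in place of $\pi/2$.
\end{theorem}

This is Theorem 1.1 of \cite{Li}, with the same error term. (We refer
throughout to the arXiv version.) The constant is printed there as $\pi/4$,
although the pairs are ordered. The reason is that the factor $2$ in the
definition of $M_1$ is dropped in the closing computation of
\cite[Section 4]{Li}. Remark \ref{sharper} shows in a few more lines that
$(\log\log N)^2$ can be replaced by $\log\log N$.

A gap of a power of $\log N$ below the square root occurs in other divisor
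problems, such as Daniel's work \cite{Daniel} on binary quartic forms. Closest
to our approach is that of Koymans, Lemke Oliver, Sofos and Thorne
\cite[Section 3.1]{KLST}, who bridge such a gap for class group averages from a
level of distribution alone. They combine a sieve method going back to
Erd\H{o}s \cite{Erdos} with recent deep bounds for the mean of Hooley's
$\Delta$-function. This costs a factor $(\log\log N)^{7/2}$, more than
\eqref{mainformula} allows. We use the elementary Lemma \ref{key} instead.
Splitting off a least prime factor and then sieving is a classical device,
familiar from Buchstab's identity and from \cite{Erdos}, but we know of no
earlier occurrence of this lemma.

Throughout, $p,q,\ell$ are primes, and a star on a sum over residue classes
restricts it to reduced classes. We put
\[
L=\log N,\qquad x=\sqrt{N+1},\qquad Z=xL^{-40},\qquad w=(x/Z)^2=L^{80},
\]
and $P(z)=\prod_{w<\ell<z}\ell$, an empty product being $1$. We use freely the
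prime number theorem, Mertens' estimates, and the standard bounds
$\tau(n)\ll n^\epsilon$ and
\[
\sum_{n\leq x^2}\tau(n)^4\ll NL^{15},\qquad
\sum_{d\leq x}\frac{\tau(d)^4}{\phi(d)}\ll L^{16},\qquad
\sum_{d\leq x}\frac1{\phi(d)}\ll L.
\]
The only other analytic inputs are the Barban--Davenport--Halberstam theorem
and the upper bound sieve, stated as Lemmas \ref{BDH} and \ref{sieve}.

\section{Outline of the proof}

For $n\leq N+1$ let $a(n)$ be the number of ordered pairs $(p,q)$ with
$p^2+q^2+1=n$, and let $a(n)=0$ for larger $n$. The sum in
\eqref{mainformula} equals $M_1+M_2$, where
\[
M_1=2\sum_{d\leq Z}\ \sum_{n\equiv0\pmod d}a(n),\qquad
M_2=\sum_n a(n)\Bigl(\tau(n)-2\sum_{\substack{d\mid n\\ d\leq Z}}1\Bigr).
\]
Let $\mathcal E$ be the set of positive integers $n\leq N+1$ that are at most
$Z^2$ or have no prime factor exceeding $w$. This set is sparse enough to be
ignored. Outside it we have the following inequality.

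\begin{lemma}\label{key}
If $n\leq N+1$ and $n\notin\mathcal E$, then
\[
0\leq\tau(n)-2\sum_{\substack{d\mid n\\ d\leq Z}}1
\leq 2\sum_{\substack{m\mid n,\ m\leq Z\\ (n,P(Z/m))=1}}1.
\]
\end{lemma}

\begin{proof}
Since $n>Z^2$, the middle expression is the number of ordered factorizations
$n=de$ with $d,e>Z$. Let $\ell$ be the least prime factor of $n$ exceeding $w$.
It divides $d$ or $e$, so by symmetry it divides $d$ in at least half of these
factorizations. For those, write $d=\ell m$. From
\[
Z<\ell m=n/e<x^2/Z=wZ
\]
we get $m<Z$ and $Z/m<\ell$. Hence $(n,P(Z/m))=1$, by the minimality of $\ell$.
Finally, $\ell$ depends only on $n$, so different $d$ give different $m$.
\end{proof}

The prime $\ell$ does not appear on the right, so we never need to detect
divisibility by the large modulus $\ell m$. A sieve of level $Z/m$ majorizes the
condition $(n,P(Z/m))=1$, and it involves only moduli $mk\leq Z$.

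Section \ref{prelim} collects standard facts. In Section \ref{secM1} we show
that $a(n)$ is well distributed to moduli up to $Z$, which gives $M_1$. The cut
at $Z$ and the use of the Barban--Davenport--Halberstam theorem at this step are
taken from Li \cite{Li}, who follows Plaksin \cite{Plaksin}. In Section
\ref{secM2} we bound $M_2$ by the same distribution estimate and Lemma
\ref{key}.

\section{Preliminaries}\label{prelim}

Let $\pi(t;d,v)$ count the primes $p\leq t$ with $p\equiv v\pmod d$, and put
$E(t;d,v)=\pi(t;d,v)-\pi(t)/\phi(d)$.

\begin{lemma}[Barban--Davenport--Halberstam]\label{BDH}
Uniformly for $0\leq t\leq x$,
\[
\sum_{d\leq Z}\ \sideset{}{^*}\sum_{v\pmod d}E(t;d,v)^2\ll xZL\ll NL^{-39}.
\]
\end{lemma}

\begin{proof}
With $\psi(t;d,v)-t/\phi(d)$ in place of $E(t;d,v)$, this is the theorem of
\cite[Chapter 29]{Davenport} when $Z\leq t\leq x$. It is trivial when $t<Z$, as
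that difference is then $O(ZL/\phi(d))$. One passes from $\psi$ to $\pi$ in the
usual way: discard the higher prime powers, at a cost $O(x)$ for each $d$, sum
by parts, and apply the prime number theorem.
\end{proof}

\begin{lemma}\label{mass}
The total $X=\sum_n a(n)$ satisfies $X=\pi NL^{-2}+O(NL^{-3})$.
\end{lemma}

\begin{proof}
The prime number theorem gives $\pi(t)=2t/L+O(xL^{-2})$ uniformly for
$0\leq t\leq\sqrt N$. Therefore
\begin{align*}
X=\sum_{p\leq\sqrt N}\pi\bigl(\sqrt{N-p^2}\bigr)
&=\frac2L\sum_{p\leq\sqrt N}\sqrt{N-p^2}+O(NL^{-3})\\
&=\frac2L\int_0^{\sqrt N}\pi\bigl(\sqrt{N-t^2}\bigr)\,dt+O(NL^{-3}).
\end{align*}
By the same estimate, the integral is $(2/L)(\pi N/4)+O(NL^{-2})$.
\end{proof}

Let $s(d)$ be the number of pairs of residue classes $u,v$ with
\begin{equation}\label{conic}
u^2+v^2+1\equiv0\pmod d,\qquad (uv,d)=1,
\end{equation}
and put $g(d)=s(d)/\phi(d)^2$. Both functions are multiplicative.

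\begin{lemma}\label{density}
We have $g(\ell)=1/\ell+O(1/\ell^2)$, $\mathfrak S>0$, and
\[
\sum_{d\leq t}g(d)=\frac{\mathfrak S}{2}\log t+O(1)\qquad(t\geq1).
\]
\end{lemma}

\begin{proof}
Clearly $s(2^j)=0$ for $j\geq1$. For odd $\ell$, the smooth projective conic
$u_0^2+u_1^2+u_2^2=0$ has $\ell+1$ points over $\mathbb F_\ell$. Each of the
three lines $u_i=0$ contains $1+(\frac{-1}{\ell})$ of them, and none of them
lies on two such lines. So $s(\ell)=\ell-2-3(\frac{-1}{\ell})$, and Hensel's
lemma gives $s(\ell^j)=\ell^{j-1}s(\ell)$. It follows that
$dg(d)=\sum_{k\mid d}h(k)$, where $h$ is multiplicative, is supported on
squarefree integers, and has
\[
h(2)=-1,\qquad
h(\ell)=\frac{\ell s(\ell)}{(\ell-1)^2}-1
=-\frac{1+3\ell\left(\frac{-1}{\ell}\right)}{(\ell-1)^2}\quad(\ell>2).
\]
In particular $h(\ell)\ll1/\ell$, which gives the first claim and the bound
$h(k)\ll k^{-1/2}$. Hence
\begin{align*}
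\sum_{d\leq t}g(d)=\sum_{k\geq1}\frac{h(k)}k\sum_{j\leq t/k}\frac1j
&=\sum_{k\geq1}\frac{h(k)}k\bigl(\log t+O(\log2k)\bigr)\\
&=\prod_\ell\Bigl(1+\frac{h(\ell)}\ell\Bigr)\log t+O(1).
\end{align*}
The product equals $\mathfrak S/2$. It converges absolutely, and its factors are
positive because $h(\ell)\geq-1$.
\end{proof}

\section{Evaluation of $M_1$}\label{secM1}

Define $R(d)$ by
\[
\sum_{n\equiv0\pmod d}a(n)=g(d)X+R(d).
\]

\begin{lemma}\label{level}
We have $\sum_{d\leq Z}\tau(d)|R(d)|\ll NL^{-2}$.
\end{lemma}

\begin{proof}
Let $F(d,v)=\sup_{0\leq t\leq x}|E(t;d,v)|$ and $J=\lceil L^{11}\rceil$. For
$d\leq Z$, the function $E(t;d,v)$ trivially changes by $O(x/(J\phi(d)))$ on an
interval of length $x/J\geq Z$. Applying Lemma \ref{BDH} at the points $jx/J$,
$1\leq j\leq J$, we obtain
\begin{equation}\label{maximal}
\sum_{d\leq Z}\ \sideset{}{^*}\sum_{v\pmod d}F(d,v)^2
\ll JNL^{-39}+J^{-2}NL\ll NL^{-20}.
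\end{equation}

Let $d\leq Z$ and $(uv,d)=1$. The number of pairs with $p^2+q^2\leq N$ and
$(p,q)\equiv(u,v)\pmod d$ is
\begin{align*}
\sum_{\substack{p\leq\sqrt N\\ p\equiv u\pmod d}}\pi\bigl(\sqrt{N-p^2};d,v\bigr)
&=\frac1{\phi(d)}\sum_{q\leq\sqrt N}\pi\bigl(\sqrt{N-q^2};d,u\bigr)
+O\Bigl(\frac xdF(d,v)\Bigr)\\
&=\frac X{\phi(d)^2}+O\Bigl(\frac x{\phi(d)}\bigl(F(d,u)+F(d,v)\bigr)\Bigr).
\end{align*}
Here we replaced the congruence on $q$ by the factor $1/\phi(d)$, interchanged
the sums over $p$ and $q$, and then made the same replacement for $p$.

Now sum over the solutions of \eqref{conic}. The main terms add up to $g(d)X$.
Solutions exist only for odd $d$, and a reduced class to an odd modulus $d$ has
at most $\tau(d)$ square roots. So each $u$ occurs with at most $\tau(d)$ values
of $v$, and vice versa. Thus
\[
R(d)\ll\frac{x\tau(d)}{\phi(d)}\ \sideset{}{^*}\sum_{v\pmod d}F(d,v)+B(d),
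\]
where $B(d)$ counts the pairs with $p^2+q^2\leq N$, $d\mid p^2+q^2+1$ and
$(pq,d)>1$.

A pair counted by some $B(d)$ has $p\mid q^2+1$ or $q\mid p^2+1$. There are
$O(xL)$ such pairs in all, and each contributes at most $\tau(p^2+q^2+1)^2$ to
$\sum_d\tau(d)B(d)$. That sum is therefore $O(N^{2/3})$. By the Cauchy--Schwarz
inequality and \eqref{maximal},
\[
\sum_{d\leq Z}\tau(d)|R(d)|
\ll x\Bigl(\sum_{d\leq Z}\frac{\tau(d)^4}{\phi(d)}\Bigr)^{1/2}
\bigl(NL^{-20}\bigr)^{1/2}+N^{2/3}\ll NL^{-2}.\qedhere
\]
\end{proof}

Since $\log Z=L/2+O(\log L)$, Lemmas \ref{mass}, \ref{density} and \ref{level}
give
\begin{equation}\label{M1}
M_1=2X\sum_{d\leq Z}g(d)+O\Bigl(\frac N{L^2}\Bigr)
=\frac\pi2\,\mathfrak S\,\frac NL+O\Bigl(\frac{N\log L}{L^2}\Bigr).
\end{equation}

\section{Estimation of $M_2$}\label{secM2}

\begin{lemma}[Upper bound sieve]\label{sieve}
Let $b(n)\geq0$ be finitely supported, let $Y\geq0$ and $z\geq1$, and let $P$ be
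a product of distinct primes less than $z$. Let $f$ be multiplicative, with
$0\leq f(\ell)<1$ for $\ell\mid P$ and
\[
\prod_{\substack{\ell\mid P\\ t_1\leq\ell<t_2}}(1-f(\ell))^{-1}
\leq K\frac{\log t_2}{\log t_1}\qquad(2\leq t_1<t_2).
\]
Then
\[
\sum_{(n,P)=1}b(n)\ll_K Y\prod_{\ell\mid P}(1-f(\ell))
+\sum_{\substack{k\mid P\\ k\leq z}}\Bigl|\sum_{n\equiv0\pmod k}b(n)-f(k)Y\Bigr|.
\]
\end{lemma}

\begin{proof}
This is the upper bound given by the fundamental lemma of the sieve; see
\cite[Chapter 6]{IK}.
\end{proof}

We first discard $\mathcal E$. By Rankin's trick with $\delta=1/160$, the number
of $n\leq x^2$ with no prime factor exceeding $w$ is at most
\[
x^{2(1-\delta)}\prod_{\ell\leq w}(1-\ell^{\delta-1})^{-1}
\ll N^{1-\delta}\exp\bigl(O(w^\delta)\bigr)=N^{1-\delta+o(1)},
\]
since $w^\delta=L^{1/2}$. Hence $|\mathcal E|\ll NL^{-80}$. The formula for the
number of representations as a sum of two squares gives $a(n)\leq\tau(n-1)$ for
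$n\geq2$. By the Cauchy--Schwarz inequality, the contribution of $\mathcal E$ to
$M_2$ is in absolute value at most
\[
\sum_{n\in\mathcal E}a(n)\tau(n)
\leq|\mathcal E|^{1/2}\Bigl(\sum_{n\leq x^2}\tau(n)^4\Bigr)^{1/2}\ll NL^{-2}.
\]

For all other $n$ we use Lemma \ref{key}, and find that
\[
M_2\ll\sum_{m\leq Z}S_m+NL^{-2},\qquad
S_m=\sum_{\substack{n\equiv0\pmod m\\ (n,P(Z/m))=1}}a(n).
\]
The sum $S_m$ is empty unless $(m,P(Z/m))=1$. When this holds, apply Lemma
\ref{sieve} to the restriction of $a(n)$ to the multiples of $m$, with
\[
f=g,\qquad Y=g(m)X,\qquad z=Z/m,\qquad P=P(z).
\]
The primes dividing $P$ exceed $w$ and satisfy $g(\ell)=1/\ell+O(1/\ell^2)$. By
Mertens' estimates the hypotheses hold with an absolute $K$, and
\[
\prod_{\ell\mid P}(1-g(\ell))\ll\frac{\log w}{\log(wz)}.
\]
This bound is also valid for $z\leq w$, when the product is empty. Every
$k\mid P$ is coprime to $m$, so the remainder at $k$ is $R(mk)$. Thus
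\[
S_m\ll g(m)X\frac{\log w}{\log(wZ/m)}+\sum_{k\leq Z/m}|R(mk)|.
\]
On summing over $m$, each $|R(d)|$ with $d\leq Z$ occurs at most $\tau(d)$
times. Lemma \ref{level} now gives
\begin{equation}\label{M2sum}
M_2\ll X\sum_{\substack{m\leq Z\\ (m,P(Z/m))=1}}g(m)\frac{\log w}{\log(wZ/m)}
+NL^{-2}.
\end{equation}
Drop the coprimality condition. By Lemma \ref{density}, the sum of $g(m)$ over
each range $2^j\leq Z/m<2^{j+1}$ is $O(1)$. Therefore
\begin{equation}\label{M2}
M_2\ll X\log w\sum_{0\leq j\leq L}\frac1{j+1}+NL^{-2}
\ll\frac{N(\log L)^2}{L^2}.
\end{equation}

Adding \eqref{M1} and \eqref{M2} proves \eqref{mainformula}. The pairs with
$p=q$ contribute $O(N^{1/2+\epsilon})$, so the statement for unordered pairs
follows on halving. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{sharper}
Keeping the coprimality condition in \eqref{M2sum} saves a factor $\log L$. For
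$z\geq w$, let $\mathcal K$ be the set of $k<z$ with no prime factor $\leq w$,
and let $\mathcal M$ be the set of $m$ in \eqref{M2sum} with $z<Z/m\leq z^2$.
Factoring out the primes up to $w$, we have
\[
\log z\ll\sum_{d<z}g(d)\ll\log w\sum_{k\in\mathcal K}g(k).
\]
The elements of $\mathcal K$ are composed of primes in $(w,z)$, and no such
prime divides an element of $\mathcal M$. So the products $mk$ are distinct and
$g(mk)=g(m)g(k)$. These products lie in $[Z/z^2,Z]$, and Lemma \ref{density}
gives
\[
\sum_{m\in\mathcal M}g(m)\sum_{k\in\mathcal K}g(k)\ll\log z,
\qquad\text{whence}\qquad\sum_{m\in\mathcal M}g(m)\ll\log w.
\]
The last bound also holds for the range $Z/m\leq w$, directly by Lemma
\ref{density}. Taking $z=w^{2^j}$ for $j\geq0$, we see that the sum in
\eqref{M2sum} is $\ll\sum_{j\geq0}2^{-j}\log w\ll\log L$. Hence Theorem
\ref{main} holds with relative error $O(\log\log N/\log N)$.
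\end{remark}

\end{document}
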